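# It Is NP-Hard to Beat Linear Contracts

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that, in the worst case over what the principal can observe, linear contracts are optimal among efficiently computable contracts. Fix any expected rewards and any distribution of the agent's private costs. It is NP-hard to distinguish instances where one contract does almost as well as if actions were observable from instances where no menu of contracts noticeably beats the best linear contract.

For every continuous prior $G$ on the cost of effort, we determine the exact worst-case ratio $\beta(G)$ of linear contracts. It is positive if and only if $G$ is doubling. When the agent's technology is also private, beating $\beta(G)$ is NP-hard. In the single-parameter model with uniform or exponential costs starting at zero, paying one quarter of the reward earns three quarters of the optimum, and any better ratio is NP-hard. Randomized menus cannot beat $\beta(G)$ without exponentially many samples and exponentially long descriptions.

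## 1. Introduction

Alon, Dütting, Li and Talgam-Cohen [ADLT] proposed a Bayesian explanation for the prevalence of linear contracts: they are approximately optimal when the agent's cost is sufficiently uncertain. This leaves two questions. Exactly how good are linear contracts under a given prior? And can any usable contract do better? We answer both.

### 1.1 Previous results

**Guarantees.** With $n$ actions and a known type, linear contracts earn a $1/n$ fraction of the optimum, and this is tight [DRT19]. With a private cost per unit of effort, [ADLT] prove the same bound and give sufficient conditions for a constant fraction. For nonincreasing densities on $[0,\bar c]$ their fraction is $1/2$. They also show that debt contracts and single-outcome contracts have no such guarantee.

Linear contracts are exactly optimal in several prior-free models [Car, BHM]. They are also learnable from few samples [DFPS, Høg].

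**Hardness.** Bayesian contract design is APX-hard [GSW]. Menus admit no constant-factor approximation [CMG-b], even with single-parameter types and a regular prior [CCLXZ]. With single-parameter types, the best single contract has an additive PTAS but no additive FPTAS [BCC].

The closest precedent is due to Castiglioni, Marchesi and Gatti [CMG-a], who compared linear contracts with tractable single contracts. They show that a loss sublinear in the number of types is NP-hard to achieve. They also show that linear contracts earn $\mathrm{OPT}/\rho-2^{-\Omega(\rho)}$, while earning $\mathrm{OPT}/\rho-2^{-\omega(\rho)}$ is NP-hard.

In these hardness results the reduction chooses the prior. They do not determine what is possible under a given prior, in particular under the priors for which linear contracts work well.

### 1.2 Model

There are finitely many outcomes, with reward vector $r\ge0$. The agent's private type is a finite list of actions, each with a cost and an outcome distribution. Every type can opt out at no cost, which produces a fixed outcome of reward zero.

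A *contract* is a vector $t\ge0$ of payments, one per outcome. A *menu* is a finite nonempty set of contracts. The agent chooses a contract and an action to maximize expected payment minus cost, breaking ties in favor of the principal. The principal's *revenue* is expected reward minus expected payment.

A *randomized menu* is a finite set of finitely supported lotteries over contracts. The agent picks a lottery, sees the contract, and then acts.

A contract is *linear* if $t=\alpha r$ with $\alpha\in[0,1]$. It is *affine* if $t=w\mathbf 1+\alpha r$ with $w,\alpha\ge0$. We use the following names for suprema of revenue.

| Name | Supremum over |
|---|---|
| LIN | linear contracts |
| OPT | menus |
| AFF | randomized menus of affine contracts |
| ROPT | all randomized menus |

We separate payoffs from what the principal observes. An **environment** $E$ consists of:

- a finite action set $A\ni0$;
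- rational expected rewards $R_a\in[0,1]$, with $R_0=0$;
- an arbitrary distribution of cost vectors in $[0,\infty]^A$, under which action $0$ is free. Infinite cost means that the action is unavailable.

An **instance over $E$** adds outcomes and an explicitly listed finite distribution of private *monitoring types*, independent of the costs. For each $a$, a monitoring type lists one or more outcome distributions with mean reward $R_a$. The agent may produce any of them at the cost of $a$. After scaling, every finite Bayesian instance with rational data is an instance over some environment.

LIN and AFF depend only on $E$. Let $\mathrm{OBS}(E)$ and $\mathrm{ROBS}(E)$ be the values of OPT and ROPT when $a$ is observable, so that a contract is a price list $p\in\mathbb R_+^A$. For each monitoring type a menu acts as a price list. Hence every instance over $E$ satisfies
$$\mathrm{LIN}(E)\le \mathrm{OPT}\le\mathrm{OBS}(E).$$

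### 1.3 New results

**Theorem 1 (every environment).** Fix any environment $E$ and $\varepsilon>0$. There is a polynomial-time reduction from SAT to instances over $E$ such that:

- if the formula is satisfiable, a single contract earns at least $\mathrm{OBS}(E)-\varepsilon$;
- otherwise, every menu earns at most $\mathrm{LIN}(E)+\varepsilon$.

Consequently, let $\mathcal K$ be any class of environments. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm for computing menus has a better worst-case approximation ratio on instances over $\mathcal K$ than the best linear contract.

Thus no assumption on costs and expected rewards lets an efficient algorithm beat linear contracts. This covers thin tails, regularity, and nonlinear or multidimensional costs.

Next let $G$ be a continuous distribution function with $G(0)=0$. In a **$G$-instance**, the agent privately draws a *technology* from an explicit finite distribution. A technology is a list of actions with efforts $\gamma_a\ge0$ and outcome distributions. He independently draws $c\sim G$, and action $a$ costs $c\gamma_a$. If there is only one technology, the instance is **single-parameter**. This is the linear-cost model of [ADLT].

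Put $\pi_z(\alpha)=(1-\alpha)G(\alpha z)$ and $\pi_z^*=\max_{\alpha\in[0,1]}\pi_z(\alpha)$. Define
$$\beta(G)=\max_{\nu}\ \inf_{z:\,G(z)>0}\ \frac{\mathbb E_{\alpha\sim\nu}\,\pi_z(\alpha)}{\pi_z^*},$$
where $\nu$ ranges over probability distributions on $[0,1]$.

**Theorem 2 (every prior).**

(a) A lottery over linear contracts that depends only on $G$ earns at least $\beta(G)\,\mathrm{ROPT}$ on every $G$-instance.

(b) The infimum of $\mathrm{LIN}/\mathrm{OPT}$ is exactly $\beta(G)$, even over single-parameter instances.

(c) For every $\varepsilon>0$, it is NP-hard to compute a menu earning $(\beta(G)+\varepsilon)\,\mathrm{OPT}$ on $G$-instances.

(d) $\beta(G)>0$ if and only if $G$ is *doubling*: for some $D$, we have $G(2c)\le D\,G(c)$ for all $c$.

So an optimal approximation algorithm need not read its input. Part (d) shows that the "slowly increasing" condition of [ADLT], imposed at all scales, is necessary as well as sufficient.

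For the main family of priors in [ADLT], hardness holds without private technology.

**Theorem 3 (single-parameter model).** Let $G$ have a bounded nonincreasing density on $[\underline c,\bar c]$, where $\underline c$ is rational and $\bar c\le\infty$. Consider single-parameter $G$-instances, and fix $\varepsilon>0$.

(a) If $\underline c=0$, the contract $t=r/4$ earns at least $\frac34\mathrm{ROPT}$. Computing a menu that earns $(\frac34+\varepsilon)\mathrm{OPT}$ is NP-hard.

(b) If $\underline c>0$, computing a menu that earns $n^{-1/2+\varepsilon}\,\mathrm{OPT}$ is NP-hard, where $n$ is the number of actions.

For an explicit finite list of types, near-optimal randomized menus can be computed in polynomial time [CMG-b]. That advantage depends on having the instance written out.

**Theorem 4 (randomized menus).** Fix $E$ and $\varepsilon>0$. There is $\delta>0$ such that, for all large $m$, there is a family of instances over $E$, on the same $m$ outcomes, with the following properties. Each member has $\mathrm{ROPT}\ge\mathrm{ROBS}(E)-\varepsilon$, and:

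(a) Any procedure that sees at most $2^{\delta m}$ sampled types from a uniformly random member outputs a randomized menu of expected revenue at most $\mathrm{AFF}(E)+\varepsilon$.

(b) For any encoding of randomized menus by at most $2^{\delta m}$ bits, there is a member on which every encodable menu earns at most $\mathrm{AFF}(E)+\varepsilon$.

Moreover:

(c) For instances over $E$ with outcome distributions given succinctly, as mixtures of uniform distributions on subcubes, SAT reduces to distinguishing $\mathrm{ROPT}\ge\mathrm{ROBS}(E)-\varepsilon$ from $\mathrm{ROPT}\le\mathrm{AFF}(E)+\varepsilon$.

All three statements also hold for deterministic menus, with OPT, OBS and LIN. On $G$-instances, each rules out the ratio $\beta(G)+\varepsilon$, even for randomized menus.

Parts (a) and (b) are unconditional. Part (b) extends the comparison with debt and single-outcome contracts in [ADLT] to every format with a short description.

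**Scope.** These are worst-case statements about monitoring. Nonlinear contracts can of course be useful in particular instances. In the single-parameter model, we determine the best achievable constant only for the priors of Theorem 3. The gap between $1/n$ and $n^{-1/2}$ in Theorem 3(b) remains open.

Throughout the proofs, $\varepsilon\le1/100$ is rational, and we rescale it by constant factors at the end.

## 2. Workers and forgers

To beat linear contracts, the principal must pay for signals other than the reward. We introduce rare agents who can forge such signals, so that choosing which signals to pay for becomes a hard problem.

The first lemma is a form of the standard device for repairing approximate incentive compatibility [DRT21].

**Lemma 5.** An agent with arbitrary private costs chooses among finitely many options, with expected rewards $R(\cdot)\in[0,1]$. Let $P,P'\ge0$ be payment functions with $|P-P'|\le\varepsilon^2$. Then $P''=P'+\varepsilon(R-P')$ earns at least the revenue of $P$ minus $4\varepsilon$.

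*Proof.* Fix the costs, and let $s,s''$ be the choices under $P,P''$. Under $P'$, option $s$ is within $2\varepsilon^2$ of optimal for the agent. Since he prefers $s''$ under $P''$,
$$(R-P')(s'')\ge(R-P')(s)-2\varepsilon\ge(R-P)(s)-3\varepsilon .$$
Now use $R-P''=(1-\varepsilon)(R-P')$ and $R-P\le1$. ∎

**Lemma 6.** A deterministic menu of affine contracts earns at most LIN.

*Proof.* Let $\alpha$ be the largest slope in the menu. Let $T(R)$ be the largest payment for an action of expected reward $R$. Then $T(R)\ge\alpha R$, so we may assume $\alpha<1$.

Suppose a type chooses $a$ under the menu. Since $\alpha R-T(R)$ is nondecreasing, under the contract $\alpha r$ he weakly prefers $a$ to every action of smaller reward. So under $\alpha r$ he yields at least $(1-\alpha)R_a\ge R_a-T(R_a)$. ∎

Fix $E$, a number $0<\lambda\le\varepsilon^3$, and a finite set $\Omega$ of *tags*. The outcomes are *success*, of reward $1/\lambda$; *failure*, of reward $0$; and *signals* $(\omega,a)\in\Omega\times A$, of reward $0$. Opting out produces failure.

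A *badge* is a distribution on $\Omega$. A finite set $\mathcal B$ of badges defines two monitoring types.

- The **worker** performs $a$ by choosing some $B\in\mathcal B$. With probability $\lambda R_a$ he produces success. With probability $\lambda$ he produces $(\omega,a)$, where $\omega\sim B$. Otherwise he produces failure.
- The **forger** performs $a$ by producing success with probability $\lambda R_a$, and failure otherwise. He can also perform action $0$ by producing $(\omega,a)$ with $\omega\sim B$, for any $B\in\mathcal B$ and $a\in A$.

The *bonus* of $\mathcal B$ under a randomized menu $M$ is
$$b_{\mathcal B}(M)=\max_{L\in M}\ \mathbb E_{t\sim L}\ \max_{B\in\mathcal B,\,a\in A}\ \lambda\,\mathbb E_{\omega\sim B}\,t(\omega,a).$$
It is zero if $\mathcal B$ is empty. Every type yields revenue at most $1$.

**Lemma 7.**

(i) The forger yields revenue at most $1-b_{\mathcal B}(M)/\lambda$.

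(ii) If $b_{\mathcal B}(M)\le\varepsilon^2$, the worker yields at most $\mathrm{AFF}(E)+4\varepsilon$. If $M$ is also deterministic, he yields at most $\mathrm{LIN}(E)+4\varepsilon$.

*Proof.* (i) The forger can collect $b_{\mathcal B}(M)/\lambda$ at no cost, so he is paid at least that much.

(ii) If some lottery has $\mathbb E\,t(\text{failure})>1$, the worker can collect more than $1$ by opting out, and the revenue is negative. Assume otherwise.

Replace each contract $t$ by the affine contract
$$t'=t(\text{failure})\mathbf 1+\lambda\,t(\text{success})\,r .$$
For action $a$ with badge $B$, the payment under $t$ minus the payment under $t'$ lies between $-2\lambda\,t(\text{failure})$ and $\lambda\,\mathbb E_{\omega\sim B}\,t(\omega,a)$. The payment for opting out is unchanged.

Regard a lottery together with a plan of action as one option. Its expected payment changes by at most $\max(2\lambda,\varepsilon^2)=\varepsilon^2$. By Lemma 5, using the affine contracts $(1-\varepsilon)t'+\varepsilon r$ loses at most $4\varepsilon$. For deterministic $M$, now apply Lemma 6. ∎

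## 3. Proof of Theorem 1

We reduce from Label Cover, as does [CMG-a]. An instance consists of a bipartite graph $(V,\mathcal E)$ without isolated vertices, an alphabet $\Sigma$, and a nonempty set of allowed label pairs for each edge.

We use the following result [ALMSS, Raz]. For every $\eta>0$ and every sufficiently large constant alphabet, it is NP-hard to distinguish satisfiable instances from those in which every labeling satisfies at most an $\eta$ fraction of the edges.

A *triple* $\sigma=(e,\ell,\ell')$ is an edge $e=uv$ with an allowed pair of labels. It *uses* the pairs $(u,\ell)$ and $(v,\ell')$, and it *covers* $e$. Let $d_u=\deg(u)/(2|\mathcal E|)$. The *weight* of a set $S$ of triples is the sum of $d_u$ over the distinct pairs $(u,\ell)$ that $S$ uses.

**Lemma 8.** For every $K\ge1$ and every sufficiently large constant $|\Sigma|$, it is NP-hard to distinguish:

- YES: some set of weight $1$ has exactly one triple on each edge.
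- NO: every set of weight at most $K$ covers at most an $\varepsilon$ fraction of the edges.

*Proof.* A satisfying labeling gives the YES case.

Let $S$ have weight at most $K$, and let $\Sigma_u$ be the set of labels it uses at $u$. Put $h=4K/\varepsilon$. Since $\sum_ud_u|\Sigma_u|\le K$, the vertices with $|\Sigma_u|>h$ touch at most an $\varepsilon/2$ fraction of the edges.

Label each $u$ uniformly from $\Sigma_u$, or arbitrarily if $\Sigma_u$ is empty. Every other covered edge is then satisfied with probability at least $h^{-2}$. So $\eta=\varepsilon/(2h^2)$ gives the NO case. ∎

**The instance.** Take $K=\varepsilon^{-3}$, $|\Sigma|\ge\varepsilon^{-3}$ and $\lambda=1/|\Sigma|$. The tags are the triples, and badges are point masses.

- For each edge there is a worker of probability $(1-\varepsilon)/|\mathcal E|$. His badges are the triples on that edge.
- For each pair $(u,\ell)$ there is a forger of probability $\varepsilon\lambda d_u$. His badges are the triples using that pair.

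The probabilities sum to $1$.

**YES case.** Choose a price list $p$ earning at least $\mathrm{OBS}(E)-\varepsilon$. We may assume $p\le R$. Indeed, after replacing $p$ by $\min(p,R)$, a type that yielded nonnegative revenue still finds his action optimal at the same price, and no type yields negative revenue.

Let $S$ be the YES set. Pay $p_a/\lambda$ on $(\sigma,a)$ for each $\sigma\in S$, and nothing else. Every worker faces the price list $p$. The forgers who can be paid have total probability at most $\varepsilon\lambda$, and each is paid at most $1/\lambda$. The revenue is at least
$$(1-\varepsilon)(\mathrm{OBS}(E)-\varepsilon)-\varepsilon\ge\mathrm{OBS}(E)-3\varepsilon .$$

**NO case.** Let $M$ be a menu with nonnegative revenue, and put $S=\{\sigma:b_{\{\sigma\}}(M)>\varepsilon^2\}$. By Lemma 7(i), the revenue is at most $1-\varepsilon^3\,\mathrm{weight}(S)$. So $S$ has weight at most $K$, and it covers at most an $\varepsilon$ fraction of the edges.

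Because $M$ is deterministic, $b_{\mathcal B}(M)=\max_{\sigma\in\mathcal B}b_{\{\sigma\}}(M)$. Hence Lemma 7(ii) applies to the worker of every uncovered edge. All other types have total probability at most $2\varepsilon$. The revenue is at most $\mathrm{LIN}(E)+6\varepsilon$.

**Algorithms.** Suppose an algorithm has ratio $\rho>\inf_{E\in\mathcal K}\mathrm{LIN}(E)/\mathrm{OBS}(E)$. Choose $E\in\mathcal K$ and $\varepsilon$ with
$$\rho\,(\mathrm{OBS}(E)-3\varepsilon)>\mathrm{LIN}(E)+6\varepsilon .$$
On a YES instance, the set $S$ read from its output has weight at most $K$ and covers more than an $\varepsilon$ fraction of the edges. On a NO instance no such set exists. This decides SAT without evaluating any revenue, so the cost distribution need not be computable. ∎

For an algorithm that tosses coins and achieves its ratio in expectation, the same argument gives $\mathrm{NP}=\mathrm{RP}$, since revenue is at most $1$.

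## 4. Proof of Theorem 2

Fix one technology. Let $\phi$ be the least concave nondecreasing function on $[0,\infty)$ with $\phi(\gamma_a)\ge R_a$ for all actions $a$. Put $w_0=\phi(0)$. Let the increasing linear pieces of $\phi$ have slopes $z_i$ and rises $w_i$. The next lemma is the classical demand-profile argument [Mye, Wil].

**Lemma 9.** The contract $\alpha r$ earns $(1-\alpha)w_0+\sum_iw_i\pi_{z_i}(\alpha)$. Every randomized menu earns at most $w_0+\sum_iw_i\pi^*_{z_i}$.

*Proof.* The vertices of $\phi$ are actions. Under $\alpha r$, almost every type $c$ climbs exactly the pieces with $\alpha z_i>c$. This gives the first formula.

Under a randomized menu, let $U(c)\ge0$ be the utility of type $c$, and $x(c)$ his expected effort. Then $x$ is nonincreasing, and $U$ is convex with $U'=-x$ almost everywhere. So $U(c)\ge\int_c^\infty x$.

Let $p(s)$ be the length of the interval $\{c>0:x(c)>s\}$. Type $c$ is paid
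$$c\,x(c)+U(c)\ \ge\ \int_0^\infty\min(x(c),x(c'))\,dc'=\int_0^{x(c)}p(s)\,ds .$$
By Jensen's inequality, his expected reward is at most $\phi(x(c))$. Since $\Pr[x(c)>s]=G(p(s))$, the revenue is at most
$$w_0+\int_0^\infty(\phi'(s)-p(s))\,G(p(s))\,ds .$$
The integrand is at most $z_i\pi^*_{z_i}$ on piece $i$, which has length $w_i/z_i$. It is at most zero elsewhere. ∎

**Part (a).** Distributions on $[0,1]$ form a weakly compact convex set, and each $\pi_z$ is continuous. So an optimal $\nu$ exists. Letting $z\to\infty$ gives $\pi_z^*\to1$, and hence $\mathbb E_\nu(1-\alpha)\ge\beta(G)$. Now apply Lemma 9 to each technology.

Up to a loss of $O(\varepsilon)$, $\nu$ may be taken finitely supported and rational. To see this, choose $a<1$ with $\nu((a,1))\le\varepsilon$, send all shares above $a$ to $1$, and round each remaining $1-\alpha$ down to a power of $1-\varepsilon$.

**Part (b).** Apply the minimax theorem [Fan] to $\nu$ and finitely supported distributions of $z$. For every $\rho>\beta(G)$, it gives $z_1>\dots>z_k$ and positive weights $\mu_i$, normalized to sum to $1$, such that $G(z_i)>0$ and
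$$\max_\alpha\sum_i\mu_i\pi_{z_i}(\alpha)<\rho\sum_i\mu_i\pi^*_{z_i}.\tag{1}$$
By continuity these numbers may be taken rational.

Let action $i$ have effort $\sum_{h\le i}\mu_h/z_h$ and its own deterministic outcome, of reward $\sum_{h\le i}\mu_h$. By Lemma 9, LIN is the left side of (1).

Let $c_h$ maximize $(z_h-c)G(c)$. Adding the optimality inequalities for $h$ and $h+1$ gives $G(c_h)\ge G(c_{h+1})>0$. This forces $c_h\ge c_{h+1}$, since otherwise $c_h$ would be strictly better for $z_{h+1}$.

Pay $\sum_{h\le i}c_h\mu_h/z_h$ for outcome $i$. Almost every type $c$ takes exactly the increments with $c_h>c$, so the revenue is $\sum_h\mu_h\pi^*_{z_h}$. Thus $\mathrm{LIN}<\rho\,\mathrm{OPT}$.

**Part (c).** Given (1), define an environment $E_\mu$ with non-null actions $1,\dots,k$, all of reward $1$. With probability $\mu_i$, action $i$ costs $c/z_i$ with $c\sim G$, and the other non-null actions are unavailable.

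Every instance over $E_\mu$ is a $G$-instance. The left side of (1) is $\mathrm{LIN}(E_\mu)$, and $\mathrm{OBS}(E_\mu)\ge\sum_i\mu_i\pi^*_{z_i}$. Apply Theorem 1.

**Part (d).** If $G$ is doubling, then $\pi_z(1/2)\ge G(z)/(2D)\ge\pi_z^*/(2D)$.

Conversely, let $\beta=\beta(G)>0$. For an optimal $\nu$, choose $0<a<b<1$ with $\nu((a,1))\le\beta/2$. Then $\beta\pi_z^*\le G(az)+\frac\beta2\pi_z^*$, and so
$$G(az)\ge\tfrac\beta2(1-b)\,G(bz)\quad\text{for all }z .$$
Iterating this inequality shows that $G$ is doubling. ∎

As an example, we obtain a tight smoothed analysis. Take an arbitrary finite Bayesian instance, and multiply all costs by a private factor $e^{-X/k}$, where $X$ is standard exponential. This gives a $G_k$-instance with $G_k(c)=\min(c,1)^k$.

**Corollary 10.** The approximation threshold of these smoothed instances is $\beta(G_k)=(1+o(1))/\ln k$.

*Proof.* Both $G_k(c)/c^k$ and, for $\alpha\ge k/(k+1)$, the function $(1-\alpha)\alpha^k$ are nonincreasing. So each $\pi_z$ has a maximizer $1-s^*$ with $s^*\ge1/(k+1)$.

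Let $C=1/(1+\ln(k+1))$. Give $s=1-\alpha$ an atom of mass $C$ at $1/(k+1)$ and density $C/s$ from there to $1$. Then $\mathbb E[s\,\mathbf 1_{s\le s^*}]=Cs^*$, so $\beta(G_k)\ge C$.

For the upper bound, put $s_0=(\ln k)/k$ and integrate over $z=1/(1-s)$ with measure $ds/s^2$ on $[s_0,1)$. Since $\pi^*_z\ge s$, the integral of $\pi_z^*$ is at least $\ln(1/s_0)$.

For any $u=1-\alpha$, we have $\pi_z(\alpha)\le u\,e^{-k\max(u-s,0)}$. The range $s\ge u$ contributes at most $1$. On the range $s<u$, we have $u/s^2\le1/s_0+(u-s)/s_0^2$. This range therefore contributes at most $1/(ks_0)+1/(ks_0)^2=o(1)$. ∎

## 5. Proof of Theorem 3

Now every action is available to every type, and the prior is fixed. We place workers and forgers at different scales of the cost $c$. Exponential separation of types appears in [CCLXZ], where the prior is built by the reduction.

Both constructions obey the conventions of [ADLT]. Efforts and expected rewards are strictly increasing, and opting out has its own outcome. All numbers have polynomial bit length.

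We use three elementary facts. Types may be rescaled by a rational factor. The function $G$ is concave on $[\underline c,\infty)$, with a positive finite right derivative at $\underline c$. Finally, revenue equals welfare minus the agent's utility $U(c)\ge0$.

### 5.1 The case $\underline c=0$

**The guarantee.** Concavity gives $G(\alpha z)\le\max(1,4\alpha)\,G(z/4)$. Since $4\alpha(1-\alpha)\le1$,
$$\pi_z^*\le G(z/4)=\tfrac43\,\pi_z(1/4).$$
Lemma 9 now gives the ratio $3/4$.

**The instance.** Rescale so that $G(c)\le c$ for all $c$, and $G(c)\ge(1-\varepsilon)c$ for $c\le c_0$. Use Lemma 8 with $K=32\varepsilon^{-3}$.

Create *slots* $j=1,\dots,J$. First comes one slot for each pair $(u,\ell)$, with $w_j=\varepsilon d_u$. Then comes one slot for each edge, with $w_j=1/|\mathcal E|$. Put
$$Q=\Big\lceil\max\big(1/c_0,\ \varepsilon^{-2}/\min_jw_j\big)\Big\rceil,\qquad z_j=Q^{-j},\qquad s_j=w_jQ^j .$$
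Then $s_jz_j=w_j$, $s_1\ge\varepsilon^{-2}$ and $s_{j+1}\ge\varepsilon^{-2}s_j$.

The outcomes, besides opting out, are success (reward $H=8s_J$), failure (reward $0$), and one signal of reward $0$ for each triple. The non-null actions are as follows.

- The *base action* has expected reward $1/2$ and emits no signal. Its effort $\xi\in(0,1]$ satisfies $G(\varepsilon/\xi)\ge1-\varepsilon$.
- Slot $j$ has one action for each triple $\sigma$ that uses its pair or covers its edge. These actions have distinct *sizes* $s\in[s_j,(1+\varepsilon)s_j]$. An action of size $s$ has effort $s/z_j$ and emits $\sigma$ with probability $s/H$.
- In edge slots the expected reward is $R=s$. In pair slots the expected rewards lie in $(\frac12,\frac12+\varepsilon]$ and increase strictly with effort.

An action of expected reward $R$ produces success with probability $R/H$. It produces failure with the remaining probability, which is at least $1/2$.

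**YES case.** Pay $H/2$ on each signal in the YES set, and $2\varepsilon$ on failure. The expected failure payment lies in $[\varepsilon,2\varepsilon]$ and is largest for the base action. So the base action dominates every action with an unpaid signal.

Apart from the failure payment, a paid action in slot $j$ gives utility $s(\frac12-c/z_j)$. For $c>z_j$ this is less than $-c\xi$. Hence only types $c\le z_j$ use slot $j$. We account for revenue in three parts.

1. Types $z_1<c<\varepsilon/\xi$ take the base action. They contribute at least $\frac12-O(\varepsilon)$.
2. Let $j$ be an edge slot, and let $z_j/Q<c\le(\frac12-\varepsilon)z_j$. Its paid action gives type $c$ utility at least $\varepsilon s_j$. The base action and earlier slots pay at most $s_{j-1}\le\varepsilon^2s_j$, and this type does not use later slots. These types have probability at least $(\frac12-2\varepsilon)z_j$, and each yields at least $(\frac12-\varepsilon)s_j$. Summed over edges, this is at least $\frac14-O(\varepsilon)$.
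3. Only paid actions in pair slots can lose money. Such a slot loses at most $s_jG(z_j)\le w_j$, and these losses total at most $\varepsilon$.

The revenue is at least $\frac34-O(\varepsilon)$.

**NO case.** Take a menu with nonnegative revenue. With maxima taken over its contracts, put
$$\alpha=\max t(\text{success})/H,\qquad y_\sigma=\max t(\sigma)/H,\qquad W=\max t(\text{failure}).$$
The best payment $T$ for an action of reward $R$, size $s$ and signal $\sigma$ satisfies
$$\max(\alpha R,\ y_\sigma s,\ W/2)\le T\le\alpha R+y_\sigma s+W .$$
For the base action, read $s=0$.

An action in edge slot $j$ has positive welfare only if $c<z_j$. So that slot contributes at most $(1+\varepsilon)w_j$ to welfare and to revenue. Total welfare is therefore at most $2$, and $\mathbb E\,U\le2$. The base action gives $U\ge W/2-\varepsilon$ with probability at least $1-\varepsilon$. Hence $W\le5$.

Let $S=\{\sigma:y_\sigma>\varepsilon\}$. If $S$ uses the pair of slot $j$, then $U(c)\ge\varepsilon s_j/2$ for $c\in[\varepsilon z_j/4,\varepsilon z_j/2]$. These intervals are disjoint, and the $j$th has probability at least $\varepsilon z_j/8$. Thus
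$$\varepsilon^3\,\mathrm{weight}(S)/16\le\mathbb E\,U\le2 .$$
So $S$ has weight at most $K$, and it covers at most an $\varepsilon$ fraction of the edges.

If $\alpha\ge1$, no action is profitable. Otherwise each action yields at most $(1-\alpha)R$, and we have three contributions.

1. The base action and the pair slots contribute at most $(1-\alpha)(\frac12+\varepsilon)$ together.
2. Covered edge slots contribute $O(\varepsilon)$ together.
3. In an uncovered edge slot, $T\le(\alpha+2\varepsilon)s$. Only types $c\le(\alpha+2\varepsilon)z_j$ use it, so it contributes at most $(1-\alpha)(\alpha+2\varepsilon)(1+\varepsilon)w_j$.

The revenue is at most
$$(1-\alpha)\left(\tfrac12+\alpha\right)+O(\varepsilon)\le\tfrac9{16}+O(\varepsilon).$$
The ratio of the two bounds is $\frac34+O(\varepsilon)$. As in Section 3, the set $S$ can be read from the menu, so computing a better menu is NP-hard. ∎

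After rewards are normalized to $[0,1]$, the optimum here is exponentially small. There is therefore no conflict with the additive PTAS of [BCC].

### 5.2 The case $\underline c>0$

Let $X_1,\dots,X_N\subseteq[N]$ be nonempty. An *expanding sequence* [BK] is a set $I\subseteq[N]$ with elements $\sigma_j\in X_j$ for $j\in I$, such that $\sigma_j\notin X_i$ whenever $i<j$ are in $I$. Let $\mathrm{ex}$ be the largest size of such an $I$. The next lemma is essentially from [CLN]. We include a proof using their graph-product idea.

**Lemma 11.** For every $\delta\in(0,1/3)$, it is NP-hard to distinguish $\mathrm{ex}\ge N^{1-\delta}$ from $\mathrm{ex}=O(N^{2\delta})$.

*Proof.* For a graph on $[v]$ with independence number $\iota$, it is NP-hard to distinguish $\iota\ge v^{1-\delta}$ from $\iota\le v^\delta$ [Zuc].

Order the words in $[v]^k$ lexicographically. Call two words adjacent if their first differing letters are adjacent. Let $X_x$ consist of $x$ and its neighbors. Words over an independent set, with $\sigma_x=x$, show that $\mathrm{ex}_k\ge\iota^k$.

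Now take any expanding sequence. If $x$ and $\sigma_x$ have different first letters, then $\sigma_x$ is adjacent to every word with the same first letter as $x$. So $x$ is the earliest term with that letter, and there are at most $v$ such terms.

The first letters of the remaining terms form an independent set. Those with a given first letter form an expanding sequence once that letter is deleted. Thus $\mathrm{ex}_k\le v+\iota\,\mathrm{ex}_{k-1}$, with $\mathrm{ex}_0=1$. It follows that $\mathrm{ex}_k\le(k+1)v\iota^k$. Take $k=\lceil1/\delta\rceil$ and $N=v^k$. ∎

**The instance.** Rescale so that $\underline c=1$. For some $g>0$, we have $G(1+x)\le gx$ for all $x\ge0$, and $G(1+x)\ge gx/2$ for small $x$. Let $Q$ be a sufficiently large constant multiple of $N$, where the constant depends only on $G$.

Slot $j$ has one action for each $\sigma\in X_j$. These actions have distinct efforts $\gamma\in[Q^{2j},Q^{2j}+1]$ and expected rewards $R=(1+Q^{-j})\gamma$. The action for $\sigma$ produces outcome $\sigma$, of reward $H=8Q^{2N}$, with probability $R/H\le1/2$. Otherwise it produces failure.

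Its welfare is $\gamma(1+Q^{-j}-c)$. This is at most $2Q^j$, and it is positive with probability at most $gQ^{-j}$. So each slot contributes at most $2g$ to welfare and to revenue.

**Lower bound.** Given an expanding sequence, pay $H\tau_j$ on outcome $\sigma_j$ and nothing else, where
$$\tau_j=\frac{1+Q^{-j}/2}{1+Q^{-j}} .$$
The $\sigma_j$ are distinct, and $\tau_j<1$ increases with $j$. No action loses money, so the agent's utility from an action is at most its welfare.

Let $j\in I$ and $1+Q^{-j-1}<c\le1+Q^{-j}/4$. This type gets at least $Q^j/4$ in slot $j$, at most $2Q^{j-1}$ in earlier slots, and a negative amount in later slots. So he takes a paid action in slot $j$. By the expanding property, its outcome is $\sigma_i$ for some $i\le j$. The principal earns at least $(1-\tau_j)R\ge Q^j/2$.

These types have probability at least $gQ^{-j}/16$. Hence $\mathrm{OPT}\ge g\cdot\mathrm{ex}/32$.

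**Upper bound.** Take a menu with nonnegative revenue. Put $y_\sigma=\max t(\sigma)/H$ and $W=\max t(\text{failure})$. The best payment for an action satisfies $y_\sigma R\le T\le y_\sigma R+W$.

Since $\mathbb E\,U\le2gN$, a median type $c$ has $U(c)\le4gN$. Slot 1 gives him at least $W/2-c(Q^2+1)$. Therefore $W\le Q^3$.

Call a slot $j\ge3$ *active* if some $c_j\ge1$ chooses one of its actions, with outcome $\sigma_j$, and yields more than $Q^j/N$. The inactive slots $j\ge3$ contribute at most $g$ in total. For an active slot, $T\ge\gamma$, and so
$$y_{\sigma_j}\ge\frac{1-Q^{3-2j}}{1+Q^{-j}}\ge1-2Q^{-j}.$$

Suppose $i<j$ are active and $\sigma_j\in X_i$. The action for $\sigma_j$ in slot $i$ leaves the principal at most $2Q^{-j}\cdot4Q^{2i}\le8Q^{i-1}$. Since $1\le c_i\le1+Q^{-i}$, its welfare for type $c_i$ is within $1$ of the welfare of the action he chose. He prefers his own choice, so that choice yields at most $8Q^{i-1}+1\le Q^i/N$. This contradicts the activity of slot $i$.

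So the active slots form an expanding sequence, and
$$g\cdot\mathrm{ex}/32\le\mathrm{OPT}\le2g\cdot\mathrm{ex}+5g .$$
The active slots can be found from the menu in polynomial time, by computing an upper envelope of lines in $c$. There are at most $N^2$ non-null actions. Lemma 11 completes the proof. ∎

## 6. Proof of Theorem 4

We use the workers and forgers of Section 2. Fix a randomized menu $\mathcal P$ of price lists that earns at least $\mathrm{ROBS}(E)-\varepsilon$. Let $C\ge1$ bound its prices. For the deterministic statements, take $\mathcal P$ to be a single price list earning at least $\mathrm{OBS}(E)-\varepsilon$, and use the deterministic part of Lemma 7(ii).

**Parts (a) and (b).** We use nearly disjoint sets, as [DHN] do for auctions. Put $\lambda=\varepsilon^3$, $\zeta=\lambda/C$ and $q=\lceil4^{1/\zeta}\rceil$.

A word in $[q]^h$ agrees in more than $\zeta h$ positions with at most $2^hq^{(1-\zeta)h}$ words. So we can greedily choose $2N=2^h$ words that pairwise agree in at most $\zeta h$ positions.

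The tags are $[h]\times[q]$. The badge of a word $v$ is uniform on $\{(i,v_i):i\in[h]\}$. There are $qh|A|+2$ outcomes, which we pad to $m$. Thus we can take $N=2^{\Omega(m)}$.

Split the words into $N$ pairs. In each pair, an independent fair coin makes one word a worker of probability $(1-\varepsilon)/N$, and the other a forger of probability $\varepsilon/N$. The coin outcomes index the family.

Knowing the coins, offer one copy of $\mathcal P$ for each worker word $v$. In that copy, replace each price list $p$ by the contract paying $p_a/\lambda$ on the signals $((i,v_i),a)$. A worker gets $\mathcal P$ from his own copy and weakly lower prices from the others. A forger is paid at most $\zeta C/\lambda=1$. The revenue is at least $\mathrm{ROBS}(E)-3\varepsilon$.

Now fix any randomized menu $M$. Call a word *paid* if its badge has bonus greater than $\varepsilon^2$. For pair $j$, put
$$Y_j=\mathbf 1[\text{its worker is paid}]-\mathbf 1[\text{its forger is paid}].$$
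By Lemma 7, the revenue of $M$ is at most
$$\mathrm{AFF}(E)+5\varepsilon+\frac1N\sum_jY_j .$$
For fixed $M$, the $Y_j$ are independent and symmetric, with $|Y_j|\le1$.

Given at most $\varepsilon N$ samples, the coins of unsampled pairs remain fair. So the last term has expectation at most $\varepsilon$, which proves (a).

By Hoeffding's inequality, for fixed $M$ the last term exceeds $\varepsilon$ with probability at most $e^{-\varepsilon^2N/2}$. A union bound over the encodable menus proves (b).

**Part (c).** As in [DRT21], we use truth assignments as outcomes. Take a 3-CNF formula with $v$ variables and $k$ non-tautological clauses. Let $\Omega=\{0,1\}^v$ and $\lambda=\varepsilon^3/k$.

There is one worker, of probability $1-\varepsilon$, whose badge is uniform on $\Omega$. There is one forger, of probability $\varepsilon$. He has a badge for each clause, uniform on the assignments that falsify it.

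If $\omega^*$ satisfies the formula, implement each price list $p$ in $\mathcal P$ by paying $2^vp_a/\lambda$ on $(\omega^*,a)$. The forger is never paid, so the revenue is at least $\mathrm{ROBS}(E)-2\varepsilon$.

If the formula is unsatisfiable, the sum of the forger's badges dominates the worker's badge pointwise. So the worker's bonus is at most $k$ times the forger's. By Lemma 7(i), nonnegative revenue forces the forger's bonus to be at most $\lambda/\varepsilon$. The worker's bonus is then at most $\varepsilon^2$, and the revenue is at most $\mathrm{AFF}(E)+5\varepsilon$.

**$G$-instances.** Use the environment $E_\mu$ from Section 4. Under affine contracts its agent has, in effect, one non-null action, of reward $1$ and effort $1$. His cost distribution is $\bar G(c)=\sum_i\mu_iG(cz_i)$. Lemma 9, applied to $\bar G$, gives
$$\mathrm{AFF}(E_\mu)\le\max_\alpha(1-\alpha)\bar G(\alpha)=\mathrm{LIN}(E_\mu).$$
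By (1), each of the three lower bounds therefore rules out every ratio above $\beta(G)$. ∎
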